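# The Predictive Risk of High-Dimensional Quantile Regression: A Rank Score Penalty and the Cube-Root Error of Cross-Validation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how accurately the predictive risk of a possibly misspecified linear quantile regression can be estimated when the number $p$ of predictors may be a fixed fraction of the sample size $n$. All but finitely many directions of the predictor vector are assumed to be Gaussian. We express the expected optimism through the regression rank scores and estimate it from a single fit with relative error $p^{-1/2}$. We then prove that leave-one-out cross-validation has relative error of exact order $p^{-1/3}$. Rates are given up to logarithmic factors. When $p\asymp n$, our risk estimate attains the optimal rate $n^{-1/2}$, whereas cross-validation attains only $n^{-1/3}$.

*Keywords:* Quantile Regression, Misspecification, Expected Optimism, Cross-Validation, Regression Rank Scores

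## 1. Introduction

There are two established ways to assess how well a fitted model predicts. Cross-validation refits the model without the observations on which it is evaluated. Penalty methods add an estimate of the expected optimism to the in-sample risk. Efron (2004) argued that penalties are the less variable of the two. For smooth, strongly convex problems, however, leave-one-out cross-validation is root-$n$ consistent even when $p\asymp n$ (Rahnama Rad et al., 2020), so there is no rate to improve.

In this paper we consider quantile regression, where the situation turns out to be different. Giessing and He (2019) approximated the expected optimism by a trace form and estimated it by plug-in. Their error bound contains a term of order $(p/n)^{5/4}$. It exceeds $n^{-1/2}$ beyond $p=n^{3/5}$ and does not vanish when $p\asymp n$. Their comparison with cross-validation was numerical, and they left data-dependent models open.

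Later work does not close these gaps. The single-fit estimates of Bellec (2025, 2026) require a Lipschitz score and a strongly convex penalty. Bellec and Koriyama (2025) remove the penalty, but they divide by the trace of a Jacobian that is zero almost everywhere for the check loss. Wang et al. (2018) propose approximations for non-differentiable losses and support them empirically. Tan and Bellec (2026) treat a fixed number of primal–dual iterations in a Gaussian linear model, with rate $n^{-1/4}$ when the covariance is unknown. Gibbs et al. (2025) obtain the leave-one-out coverage of quantile regression from its dual variables. Coverage involves only the signs of the leave-one-out residuals, whereas the risk involves their sizes.

We make two contributions, both uniform over $\log^5n\le p\le(1-\epsilon)n$. We suppress logarithmic factors in describing them.

First, we construct a penalty from the residuals and rank scores of one fit. It estimates the expected optimism with relative error $p^{-1/2}$ and the predictive risk with error $n^{-1/2}$. The guarantee survives data-dependent selection among exponentially many models.

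Second, we determine the error of leave-one-out cross-validation. Deleting an observation moves the fit by up to $p^{2/3}/n$, rather than the $p^{1/2}/n$ familiar from smooth losses, and cross-validation misses the expected optimism by this same order. It is therefore root-$n$ consistent below $p=n^{3/4}$ and not above. We know of no earlier proof that a penalty beats leave-one-out cross-validation in rate for this problem.

The main restriction is that all but finitely many directions of the predictors are Gaussian. Nonlinearity, heteroscedasticity, omitted variables and heavy-tailed errors are allowed.

Section 2 gives the framework. Section 3 characterizes the expected optimism, Section 4 estimates it, and Section 5 analyzes cross-validation. Section 6 concludes. All proofs are in the Appendix.

## 2. Misspecified quantile regression and predictive risk

### 2.1 Notation and framework

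Let $(Y_i,X_i)\in\mathbb R\times\mathbb R^p$, $i\le n$, be i.i.d. with a law that may depend on $n$, and put $\gamma=p/n$. Fix $\tau\in(0,1)$, and let $\rho(v)=v(\tau-1\{v<0\})$ and $I=[\tau-1,\tau]$. Define
$$R(\theta)=E[\rho(Y-X'\theta)-\rho(Y)],\qquad R_n(\theta)=\frac1n\sum_i[\rho(Y_i-X_i'\theta)-\rho(Y_i)].$$
Their minimizers are $\theta^*$ and $\hat\theta$, and $\hat\theta_{-i}$ is the fit without observation $i$. Write $e=Y-X'\theta^*$, $r_i=Y_i-X_i'\hat\theta$ and $B=\{i:r_i=0\}$.

Optimality of $\hat\theta$ means that some $\psi\in I^n$ satisfies
$$\sum_i\psi_iX_i=0,\qquad \psi_i=\tau\ \text{ if } r_i>0,\qquad \psi_i=\tau-1\ \text{ if } r_i<0.\tag{1}$$
The $\psi_i$ are the centered regression rank scores (Gutenbrunner and Jurečková, 1992). They are the dual solution of the linear program that computes $\hat\theta$.

### 2.2 Predictive risk and expected optimism

**Definition 1.** The predictive risk is $\mathrm{PR}=ER(\hat\theta)$. The expected optimism is $b_n=\mathrm{PR}-ER_n(\hat\theta)$.

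**Definition 2.** Their leave-one-out estimates are
$$\mathrm{CV}=\frac1n\sum_i[\rho(Y_i-X_i'\hat\theta_{-i})-\rho(Y_i)],\qquad \hat b_{\rm CV}=\mathrm{CV}-R_n(\hat\theta).$$

Both kinds of risk estimate contain the sampling error $\xi_n=R_n(\theta^*)-R(\theta^*)$. It is a centered i.i.d. average and would be present even if $\theta^*$ were known.

### 2.3 Technical assumptions

Fix an integer $k\ge1$, constants $\epsilon\in(0,1)$ and $L\ge1$, and a positive function $\underline f$.

- **(A1)** $X=A(u',z')'$, where $A$ is invertible, $u\in\mathbb R^k$, and $z\sim\mathcal N(0,\mathrm{Id}_{p-k})$ is independent of $(u,e)$.
- **(A2)** $Euu'=\mathrm{Id}_k$, $E\exp(\|u\|^2/L)\le2$, and $P(|a'u|\le s)\le Ls$ for all unit vectors $a$ and $s>0$.
- **(A3)** Given $u$, $e$ has a density $f(\cdot|u)\le L$, with $f(v|u)\ge\underline f(K)$ whenever $|v|,\|u\|\le K$. Moreover, $E|e|^{1+1/L}\le L$ and $E(X'\theta^*)^2\le L$.
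- **(A4)** $\log^5n\le p\le(1-\epsilon)n$.

None of $A$, $u$, $k$ and $f$ needs to be known. The vector $u$ holds the intercept and the directions on which the error law depends. That dependence is essentially arbitrary, so the conditional quantile need not be linear. Examples are the Gaussian designs DGP1, DGP2 and DGP4 of Giessing and He (2019) and their large submodels. Assumption (A1) is stronger than the moment conditions of that paper, and is of the kind usual when $p\asymp n$.

Only the lower bound for cross-validation uses one more condition.

- **(A5)** $f(\cdot|u)$ is absolutely continuous and $E[(f'/f)(e|u)^2]\le L$.

The positive constants $c,C$ depend only on $\tau,k,\epsilon,L,\underline f$ unless stated otherwise. Results under (A1)–(A4) hold for all $n$ above a threshold that depends on the same quantities.

## 3. The rank score form of the expected optimism

**Theorem 1 (Rank Score Form).** *Suppose (A1)–(A4) hold. Then $c\gamma\le b_n\le C\gamma$, and there is a deterministic $\kappa_n\in[c\gamma,C\gamma]$ with the following property. For $\log n\le\ell\le p/\log^3n$, with probability at least $1-\exp(-\ell)$,*
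$$\Big|b_n-\frac{\kappa_n}{n}\sum_i\rho(\psi_i)\Big|+\big|R_n(\hat\theta)+b_n-\mathrm{PR}-\xi_n\big|+\big|R(\hat\theta)-\mathrm{PR}\big|\le\frac{C\sqrt{p\ell}}{n}.$$

Two comments are useful. First, the expected optimism is an observable average times one unknown scalar. The relative error $\sqrt{\ell/p}$ is small whether or not $p/n$ is.

Second, the proof shows that the numbers $r_i+\kappa_n\psi_i$ behave like an i.i.d. sample of out-of-sample prediction errors. Limit statements of this type are known for Gaussian linear models with $p\asymp n$ (El Karoui et al., 2013; Thrampoulidis et al., 2018; Bai et al., 2021). We need much finer accuracy, and obtain it from an exact finite-sample law for $(\hat\theta,r,\psi)$.

That law starts from the density formula of Koenker and Bassett (1978). It is of the Kac–Rice type that Maillard et al. (2020) and Asgari et al. (2025) evaluate to exponential order for smooth losses. For the check loss, the determinant involved can be computed exactly.

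## 4. Single-fit estimators for expected optimism and predictive risk

### 4.1 A plug-in estimator for the expected optimism

Let $f_T$ be the density of the prediction error. The interpolated observations have scores with intensity about $n\kappa_nf_T(\kappa_ns)$ at $s\in I$. The positive residuals have intensity about $nf_T(\kappa_n\tau+v)$ at $v>0$. The ratio of the first intensity at $s=\tau$ to the second at $v=0$ is $\kappa_n$, and the same holds at the other endpoint of $I$.

We estimate these intensities with a boundary kernel. Let $P_j$ be the Legendre polynomials, and put
$$K_m(s)=1\{0\le s\le1\}\sum_{j=0}^m(2j+1)P_j(1-2s).$$
For a bandwidth $h$, define
$$\hat\kappa=h\,\frac{\sum_{i\in B}\{K_m(\tau-\psi_i)+K_m(\psi_i+1-\tau)\}}{\sum_{i\notin B}K_m(|r_i|/h)},\qquad \hat b=\frac{\hat\kappa}{n}\sum_i\rho(\psi_i),\tag{2}$$
with $\hat\kappa=0$ if the denominator vanishes. The de-biased risk estimate is $\widehat{\mathrm{PR}}=R_n(\hat\theta)+\hat b$.

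**Theorem 2 (Accuracy of the Rank Score Penalty).** *Suppose (A1)–(A4) hold. Let $m=\lceil\log n\rceil$ and $\gamma/L\le h\le L\sqrt\gamma$. For $\log n\le\ell\le p/\log^3n$, with probability at least $1-\exp(-\ell)$,*
$$\Big|\frac{\hat b}{b_n}-1\Big|\le C\log n\,\sqrt{\frac{\ell}{p}},\qquad \big|\widehat{\mathrm{PR}}-\mathrm{PR}-\xi_n\big|\le C\log n\,\frac{\sqrt{p\ell}}{n}.$$

No smoothness of $f$ is required, because the estimation error in the Gaussian directions smooths $f_T$.

The estimator extends the trace form. For $m=0$ we have $\hat\kappa=\gamma/\hat f(0)$, where $\hat f(0)$ is a uniform kernel density estimate that omits the zero residuals. With an intercept, $n^{-1}\sum_i\rho(\psi_i)=\tau(1-\tau)+O(\gamma)$. For small $\gamma$ we thus recover the expression $\gamma\tau(1-\tau)/f(0)$ in Corollary 1 of Giessing and He (2019).

### 4.2 The de-biased estimator of the predictive risk

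By Theorem 2, $\widehat{\mathrm{PR}}$ is root-$n$ consistent for $p\le n/\log^3n$. Its error is $O_p(n^{-1/2}\log^{3/2}n)$ throughout (A4).

When $p\asymp n$, this is optimal up to the logarithm. Let $Y$ be normal with scale $\sigma$ and $\tau$-quantile zero, independent of $X$. Then PR is of order one and proportional to $\sigma$, and $\sigma$ cannot be estimated faster than $n^{-1/2}$.

**Corollary 1 (Data-Dependent Models).** *Let $\mathcal M$ be a collection of predictor subsets $S$, each satisfying the conditions of Theorem 2 with the same constants. Suppose that $\ell=\log(n|\mathcal M|)\le\min_S|S|/\log^3n$. With probability at least $1-1/n$, every data-dependent $\hat S\in\mathcal M$ satisfies*
$$\big|\widehat{\mathrm{PR}}(\hat S)-R(\hat\theta_{\hat S})\big|\le C\log n\,\sqrt{\ell/n}.$$
*In particular, the minimizer of $\widehat{\mathrm{PR}}$ has risk within twice this bound of $\min_SR(\hat\theta_S)$.*

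## 5. Comparison with leave-one-out cross-validation

### 5.1 Stability of the fit

Let $\|a\|_\Sigma^2=E(X'a)^2$. Denote by $\mathcal S(\Delta)$ the event that
$$|X_j'(\hat\theta_{-i}-\hat\theta)|\le\Delta\quad\text{for all } i\ne j \text{ with } |r_j|>\Delta.$$

**Theorem 3 (Cube-Root Stability).** *Suppose (A1)–(A4) hold. For each $D>0$ there is a $C$ such that, for large $n$, with probability at least $1-n^{-D}$,*
$$\max_i\|\hat\theta_{-i}-\hat\theta\|_\Sigma\le C(\log n)^{1/3}\frac{p^{2/3}}n\qquad\text{and}\qquad\mathcal S\Big(C(\log n)^{5/6}\frac{p^{2/3}}n\Big)\text{ holds.}$$

The exponent has a simple heuristic explanation. A move of length $N/n$ meets about $N$ new zero residuals, so it must release $N$ interpolated observations. The cheapest ones have scores within $N/p$ of an endpoint of $I$. The cost is therefore $N\cdot(N/p)\cdot(N/n)$. Deleting one observation gains $p/n$, which gives $N^3\approx p^2$. A similar balance between small forces and small gaps appears in the physics of jamming (Wyart, 2012; Franz and Parisi, 2016).

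### 5.2 The exact rate of cross-validation

Stability is normally used to bound the error of cross-validation from above. For the check loss it also gives a lower bound, and this holds for arbitrary designs.

**Proposition 1 (Stability Implies Noise).** *Let the design have any law under which, almost surely, the full and leave-one-out fits are unique for Lebesgue-almost every response vector. Given the design, let the $Y_i$ be independent with absolutely continuous densities $f_i\le L$, and suppose $n^{-1}\sum_iE[(f_i'/f_i)(Y_i)^2]\le L$. For all $b,t>0$ and $1/n\le\Delta\le1$,*
$$P\big(|\hat b_{\rm CV}/b-1|\le t\big)\le C(t^2n\Delta)^{1/4}+P(\mathcal S(\Delta)^c),$$
*where $C$ depends only on $L$.*

The reason is that $\hat b_{\rm CV}$ is proportional to the scale of the roughly $n\Delta$ smallest nonzero residuals. That scale has relative fluctuations of order $(n\Delta)^{-1/2}$.

**Theorem 4 (Exact Rate of Cross-Validation).** *Suppose (A1)–(A5) hold. For all $t>0$,*
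$$P\Big(\Big|\frac{\hat b_{\rm CV}}{b_n}-1\Big|>t\,\frac{(\log n)^{1/3}}{p^{1/3}}\Big)\le\frac C{t^2}+\frac1n,$$
$$P\Big(\Big|\frac{\hat b_{\rm CV}}{b_n}-1\Big|\le t\,\frac{(\log n)^{-5/12}}{p^{1/3}}\Big)\le C\sqrt t+\frac1n .$$

**Corollary 2.** *Suppose (A1)–(A5) hold, and choose $m,h$ as in Theorem 2.*

1. *If $p\ge\log^{12}n$, then $|\hat b-b_n|/|\hat b_{\rm CV}-b_n|\to0$ in probability.*
2. *If $p\le n^{3/4}(\log n)^{-1/2}$, then $\mathrm{CV}-\mathrm{PR}=O_p(n^{-1/2})$.*
3. *If $p/(n^{3/4}\log^{5/8}n)\to\infty$, then $\sqrt n\,|\mathrm{CV}-\mathrm{PR}|\to\infty$ in probability.*
4. *If $p\asymp n$, then $|\mathrm{CV}-\mathrm{PR}|=n^{-1/3+o_p(1)}$.*

*Statements 2–4 also hold with $R(\hat\theta)$ in place of* PR.

The slow rate occurs already in the correctly specified Gaussian linear model. Since $b$ is arbitrary in Proposition 1, no deterministic rescaling of $\hat b_{\rm CV}$ removes it.

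## 6. Conclusion

We have shown that one quantile regression fit determines its predictive risk to nearly parametric accuracy, up to $p=(1-\epsilon)n$. Leave-one-out cross-validation, which uses $n$ further fits, is less accurate by a power of $n$ once $p$ is large.

Several questions remain. Apart from Proposition 1, our proofs rely on (A1), and we do not know how far it can be relaxed. We have not determined the exact logarithmic factors or studied finite-sample performance numerically. Corollary 1 concerns finite collections of unpenalized fits, so penalized quantile regression needs further work.

## Appendix A. Proofs

Let $\log n\le\ell\le p/\log^3n$. A statement holds *w.h.p.* if, for every fixed $D$, it holds with probability at least $1-\exp(-D\ell)$ when the constants may depend on $D$. This property is preserved by union bounds over polynomially many events.

Put $x=(u,z)$. The substitution $\theta\mapsto A'(\theta-\theta^*)$ gives the regression of $e$ on $x$. It preserves $r,\psi,b_n,\hat b,\hat b_{\rm CV}$ and turns $\|\cdot\|_\Sigma$ into the Euclidean norm. We also subtract $R(\theta^*)$ from $R$ and $R_n(\theta^*)$ from $R_n$. Thus we may assume $X=x$, $Y=e$, $\theta^*=0$ and $\xi_n=0$.

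Write $\mathbf X=[U,Z]$ for the design matrix, $q=p-k$, $d=q-1$, and $\phi$ for the standard normal density. Subscripts on matrices select rows.

### A.1 Preliminaries

Since $x$ is isotropic and sub-Gaussian, $P(\|\mathbf X\|>t\sqrt n)\le\exp(-ct^2n)$ for $t\ge C$. Also,
$$P(|x'a|\le s)\le Cs\quad\text{for all unit vectors } a.\tag{3}$$
To see this, write $x'a=V+\sigma G$, where $V$ is the contribution of $u$ and $G\sim\mathcal N(0,1)$. The case $\sigma\ge1/2$ is clear. Otherwise $P(|V|\le t)\le2Lt$. If $\sigma\le s$, condition on $G$. If $\sigma>s$, condition on $V$ to get the bound $C(s/\sigma)E\exp(-V^2/4\sigma^2)\le Cs$.

**Lemma 1.** *Almost surely, $\hat\theta$ is unique, $|B|=p$, $\mathbf X_B$ is invertible, and $\psi_B$ is interior to $I^B$. The same holds for the leave-one-out fits.*

*Proof.* By (A2) and (3), any $k$ rows of $U$ and any $p$ rows of $\mathbf X$ are a.s. linearly independent. Since $e$ has a conditional density, a vertex solution has exactly $p$ zero residuals.

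Fix $B$ and $\psi_{B^c}\in\{\tau-1,\tau\}^{B^c}$. For $j\in B$, (1) gives $\psi_j=-a'\sum_{l\notin B}\psi_lx_l$, where $a$ is a column of $\mathbf X_B^{-1}$. The $z$-part of $a$ is nonzero, since otherwise $p-1\ge k$ rows of $U$ would be orthogonal to a nonzero vector. Hence $\psi_j$ has no atoms, and $\psi_B$ is interior. By complementary slackness, every solution then interpolates $B$. ∎

**Lemma 2.** *With probability at least $1-C\exp(-cp)$, $\|\hat\theta\|\le C\sqrt\gamma$. Moreover, $E(|R(\hat\theta)|+|R_n(\hat\theta)|)^{1+1/(2L)}\le C$.*

*Proof.* **Step 1: Boundedness.** Let $\underline\sigma=\min_{\|a\|=1}\|\mathbf Xa\|_1/n$. For fixed $a$, (3) gives
$$P(\|\mathbf Xa\|_1\le2sn)\le\exp(2n)\,\big(E\exp(-|x'a|/s)\big)^n\le(Cs)^n.$$
Take a net of the sphere with mesh $s^{1+\epsilon/2}$ and at most $(3s^{\epsilon/2-1})^n$ points. Splitting on the event $\|\mathbf X\|\le s^{-\epsilon/2}\sqrt n$, we get, for small $s$,
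$$P(\underline\sigma\le s)\le(Cs^{\epsilon/2})^n+\exp(-cns^{-\epsilon}).$$
So $\underline\sigma\ge c$ with exponentially high probability, and $1/\underline\sigma$ has bounded moments of each fixed order.

With $\underline\tau=\min(\tau,1-\tau)$ we have $\rho(e-v)-\rho(e)\ge\max(\underline\tau|v|-|e|,-|v|)$. Since $R_n(\hat\theta)\le0$, it follows that $\|\hat\theta\|\le\sum_i|e_i|/(\underline\tau\,\underline\sigma n)$. Also $|R(\hat\theta)|+|R_n(\hat\theta)|\le\|\hat\theta\|(1+\|\mathbf X\|/\sqrt n)$. Hölder's inequality gives the moment bound.

Let $n_K=\#\{i:|e_i|>K\}$, so that $n_K\le2Ln/K$ with exponentially high probability. The same lower bound on the loss gives
$$0\ge(\underline\tau\,\underline\sigma n-2\sqrt{n_K}\|\mathbf X\|)\|\hat\theta\|-Kn.$$
A large constant $K$ yields $\|\hat\theta\|\le C$. This suffices if $\gamma\ge c$.

**Step 2: Small $\gamma$.** We have $\nabla R(0)=0$. For $\|\theta\|\le1$, (A3) and (3) therefore give
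$$R(\theta)=E\int_0^{x'\theta}\!\!\int_0^vf(t|u)\,dt\,dv\ge c\|\theta\|^2.$$
Apply symmetrization and the contraction inequality for exponential moments (Ledoux and Talagrand, 1991, Theorem 4.12). They give $\sup_{\|\theta\|\le s}|R_n(\theta)-R(\theta)|\le Cs\sqrt\gamma$ with probability at least $1-\exp(-p)$. If $s$ is a large multiple of $\sqrt\gamma$, then $R_n>0$ on the sphere of radius $s$. Convexity finishes the proof. ∎

### A.2 The exact law of the fit

Write $\hat\theta=(\tilde\beta,\tilde\vartheta)\in\mathbb R^k\times\mathbb R^q$ and $\tilde\alpha=\|\tilde\vartheta\|$, which is a.s. positive. Choose measurably an orthogonal matrix $O(\tilde\vartheta)$ with first column $\tilde\vartheta/\tilde\alpha$. Put
$$ZO=[g,W],\qquad M=[U,g],\qquad\mathcal P=(\tilde\beta,\tilde\alpha,M,r,\psi).$$
We use these rotated coordinates from now on, so that $\mathbf X=[M,W]$. Let $Q$ be the law of $(\mathrm{Id}-\psi\psi'/\|\psi\|^2)\Omega$ for fixed $\psi$, where $\Omega$ is a standard Gaussian $n\times d$ matrix.

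Draw an independent variable $\chi$ with the chi distribution on $q$ degrees of freedom, and define
$$\tilde\kappa=\tilde\alpha\chi/\|\psi\|,\qquad G_i=g_i-\tilde\kappa\psi_i/\tilde\alpha,\qquad\tilde\eta=(\tilde\beta,\tilde\alpha,\tilde\kappa),\qquad\omega_i=(u_i,e_i,G_i).$$

Let $P_0$ be the law of $\omega=(u,e,G)$, with $G\sim\mathcal N(0,1)$ independent of $(u,e)$. For $\eta=(\beta,\alpha,\kappa)$, set
$$T=e-u'\beta-\alpha G,\qquad\Psi=\operatorname{proj}_I(T/\kappa),\qquad\bar g=G+\kappa\Psi/\alpha.$$
At $(\tilde\eta,\omega_i)$ these equal $r_i+\tilde\kappa\psi_i$, $\psi_i$ and $g_i$. In particular, $i\in B$ exactly when $T\in\kappa I$.

**Lemma 3.** *(i) For every event $\mathcal E$ determined by $(\mathcal P,W)$, $P(\mathcal E|\mathcal P)\le p\,Q(\mathcal E)^{1/2}$.*

*(ii) There is a random set $J\subset B$ of size $k+1$ with the following property. On $\{J=J_0,\ \tilde\kappa\le C\tilde\alpha\}$, the law of $(\tilde\eta,(u_j,g_j)_{j\in J_0},(\omega_i)_{i\notin J_0})$ is bounded by the measure*
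$$Cn^{k+2}\,\frac{d\eta}{\alpha}\prod_{j\in J_0}(1+\|u_j\|)\exp(-g_j^2/8)\,P(du_j)\,dg_j\prod_{i\notin J_0}P_0(d\omega_i).$$

*Proof.* **Step 1: Primal change of variables.** A choice of $B$ and $\psi_{B^c}$ determines $\psi_B$ through $\mathbf X'\psi=0$. It describes the fit exactly when $\psi_B\in I^B$ and the residuals of $\mathbf X_B^{-1}e_B$ have the prescribed signs.

The substitution $e=\mathbf X\theta+r$, with $r_B=0$, has Jacobian $|\det\mathbf X_B|$. For fixed $\theta$, rotate $Z$ and use polar coordinates for $\vartheta$. For any nonnegative function $\Phi$ of $(\mathcal P,W)$,
$$E\Phi=s_q\sum_{B,\psi_{B^c}}\int E_M\Big[\prod_if(u_i'\beta+\alpha g_i+r_i|u_i)\;E_W\big(|\det\mathbf X_B|1\{\psi_B\in I^B\}\Phi\big)\Big]\alpha^d\,d\alpha\,d\beta\,dr_{B^c}.\tag{4}$$
Here $s_q=2\pi^{q/2}/\Gamma(q/2)$, and each $r_j$ ranges over its prescribed half-line. On the right, $U$, $g$ and $W$ are independent, with $g$ and $W$ standard Gaussian.

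**Step 2: Dual change of variables.** Let $J\subset B$ maximize $|\det M_J|$, and put $B'=B\setminus J$, so that $|B'|=d$. The equation $M'\psi=0$ makes $\psi_J$ an affine function of $\psi_{B'}$.

The remaining equation is $\zeta=-W_B'\psi_B$, where $\zeta=W_{B^c}'\psi_{B^c}$ is Gaussian and independent of $W_B$. As a map from $\psi_{B'}$ to $\zeta$, it has Jacobian
$$|\det(W_{B'}-M_{B'}M_J^{-1}W_J)|=|\det\mathbf X_B|/|\det M_J|.$$
Substitute $\psi_{B'}$ for $\zeta$. For fixed $\psi$, the vector $W'\psi$ has density $(2\pi\|\psi\|^2)^{-d/2}$ at zero, and $Q$ is the law of $W$ given $W'\psi=0$. The inner expectation in (4) therefore equals
$$\frac1{|\det M_J|}\int1\{\psi_B\in I^B\}\,(2\pi\|\psi\|^2)^{-d/2}\,E_Q[(\det\mathbf X_B)^2\Phi]\,d\psi_{B'}.\tag{5}$$

**Step 3: The determinant.** Project $W_B$ onto the orthogonal complement of the columns of $M_B$. Under $Q$, this gives a $d\times d$ matrix with i.i.d. centered Gaussian columns of some covariance $\Sigma_0\preceq\mathrm{Id}$. Hence
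$$(\det\mathbf X_B)^2\overset{d}{=}\det(M_B'M_B)\det(\Sigma_0)\prod_{j=1}^d\chi_j^2,$$
with independent chi-square factors.

By (4) and (5), the law of $W$ given $\mathcal P$ has $Q$-density proportional to $(\det\mathbf X_B)^2$. This density has second moment $\prod_{j\le d}(1+2/j)\le p^2$. Cauchy–Schwarz proves (i).

The Cauchy–Binet formula also gives $E_Q(\det\mathbf X_B)^2\le d!\,p^{k+1}(\det M_J)^2$.

**Step 4: Product form.** Let $\Phi$ not depend on $W$, and multiply by the conditional density of $\tilde\kappa$. By the duplication formula for $\Gamma$, the product of that density with $s_q\,d!\,\alpha^d(2\pi\|\psi\|^2)^{-d/2}$ is
$$2(E\chi)\,\frac{\|\psi\|}{\alpha}\,\kappa^d\exp\Big(-\frac{\kappa^2\|\psi\|^2}{2\alpha^2}\Big)\le\frac{2n}{\alpha}\,\kappa^d\exp\Big(-\frac{\kappa^2\|\psi\|^2}{2\alpha^2}\Big).$$
Because $g'\psi=0$, the exponential turns $\prod_i\phi(g_i)$ into $\prod_i\phi(G_i)$.

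For $j\in J$, use $f\le L$, $|\det M_J|\le\prod_{j\in J}(1+\|u_j\|)(1+|g_j|)$ and $(1+|g_j|)\phi(G_j)\le C\exp(-g_j^2/8)$. These bounds remove all dependence on $\psi_J$.

For $i\notin J$, put $t_i=r_i+\kappa\psi_i$. Then $\kappa^d\,d\psi_{B'}\,dr_{B^c}=\prod_{i\notin J}dt_i$, and different pairs $(B,\psi_{B^c})$ correspond to disjoint sets of $t$. Finally, the map from $(g_i,t_i)$ to $(G_i,e_i)$, with $e_i=u_i'\beta+\alpha G_i+t_i$, has unit Jacobian. It produces the density $\phi(G_i)f(e_i|u_i)$. Dropping the remaining constraints proves (ii). ∎

Since $c n\le\|\psi\|^2\le n$ and $\chi^2=p+O(\sqrt{p\ell})$ w.h.p., Lemma 2 shows that w.h.p. $\tilde\eta$ lies in
$$\mathcal H_0=\{\|\beta\|\le C\sqrt\gamma,\ \ 0<\alpha\le C\sqrt\gamma,\ \ 0<\kappa\le C\sqrt\gamma\,\alpha\}.$$
Below, expectations of functions of $\omega$ are taken under $P_0$ at fixed $\eta$ and then evaluated at $\tilde\eta$.

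**Lemma 4.** *W.h.p., $\max_i(\|u_i\|+|g_i|)\le C\sqrt\ell$. Let $\varphi_\eta(\omega)$ be jointly measurable. Then w.h.p. $|\sum_i\varphi_{\tilde\eta}(\omega_i)-nE\varphi_{\tilde\eta}|$ is at most*

- *$C(\sigma\sqrt{n\ell}+a\ell)$, if $|\varphi_\eta|\le a$ and $E\varphi_\eta^2\le\sigma^2$ on $\mathcal H_0$;*
- *$Ca\sqrt{n\ell}$, if $|\varphi_\eta|\le a(1+\|u\|+|G|)$ on $\mathcal H_0$.*

*Proof.* Summed over $J_0$ and integrated over $\mathcal H_0$, the measure in Lemma 3(ii) has mass at most $Cn^{2k+3}$. Its Gaussian tails give the bound on the maximum. For each fixed $\eta$, apply Bernstein's or the sub-Gaussian inequality to the i.i.d. terms $i\notin J_0$. The polynomial mass is absorbed because $\ell\ge\log n$. The $k+1$ omitted terms are $O(a)$ and $O(a\sqrt\ell)$, respectively. ∎

### A.3 Proof of Theorem 1

**Step 1: Localization.** The density $f_T$ of $T$ is at most $L$. Lemma 4, applied to $1\{T\in\kappa I\}$, gives w.h.p.
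$$P(T\in\kappa I)=\gamma\big(1+O(\sqrt{\ell/p})\big)\quad\text{at }\tilde\eta.\tag{6}$$
Thus $\tilde\kappa\ge c\gamma$, and hence $\tilde\alpha\ge c\sqrt\gamma$. Use the coordinate $\nu=\gamma\alpha/\kappa$ in place of $\kappa$. Since $\tilde\nu=\gamma\|\psi\|/\chi$, w.h.p. $\tilde\eta$ lies in the convex set
$$\mathcal H=\{\|\beta\|\le C\sqrt\gamma,\quad\alpha,\nu\in[c\sqrt\gamma,C\sqrt\gamma]\}.$$
On $\mathcal H$ we have $\kappa\asymp\gamma$, and by (A3), $f_T$ is bounded below on bounded intervals.

Let $I_1=[\tau-\frac34,\tau-\frac14]$ and $v=(u,\bar g,\Psi)$. For a large constant $K$,
$$E\big[vv'\,1\{\Psi\in I_1,\|v\|\le K\}\big]\succeq c\gamma\,\mathrm{Id}\quad\text{on }\mathcal H.\tag{7}$$
Indeed, substituting $e=u'\beta+\alpha G+\kappa s$ turns the left side into
$$\kappa\int_{I_1}E\big[f(u'\beta+\alpha G+\kappa s|u)\,v_sv_s'\,1\{\|v_s\|\le K\}\big]ds,\qquad v_s=(u,G+\kappa s/\alpha,s).$$
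For $s$ uniform on $I_1$, the vector $v_s$ has second moment matrix bounded below and bounded fourth moments. The truncation is therefore harmless for large $K$, and (A3) bounds $f$ below.

**Step 2: Concentration of $\tilde\eta$.** With $\kappa=\gamma\alpha/\nu$, define
$$F(\beta,\alpha,\nu)=E\Big[\max_{s\in I}\{sT-\kappa s^2/2\}-\rho(e)\Big]-\alpha\nu/2.$$
Gaussian integration by parts gives $E\Psi G=-(\alpha/\kappa)P(T\in\kappa I)$. Hence
$$\partial_\beta F=-E\Psi u,\qquad\partial_\nu F=\frac\alpha2\Big(\frac{\gamma E\Psi^2}{\nu^2}-1\Big),\qquad\partial_\alpha F=\nu\Big(\frac{P(T\in\kappa I)}\gamma-\frac{\gamma E\Psi^2}{2\nu^2}-\frac12\Big).$$
At $\tilde\eta$, Lemma 4 and $U'\psi=0$ give $\|E\Psi u\|\le C\sqrt{\ell/n}$. They also give
$$\frac{\gamma E\Psi^2}{\nu^2}=\frac{nE\Psi^2}{\|\psi\|^2}\cdot\frac{\chi^2}{p}=1+O(\sqrt{\ell/p}).$$
Together with (6), this shows that $\|\nabla F(\tilde\eta)\|\le C\sqrt{\ell/n}$ w.h.p. Taking $\ell=\log n$, we can therefore fix a deterministic $\eta_n\in\mathcal H$ with $\|\nabla F(\eta_n)\|\le C\sqrt{\log n/n}$.

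At fixed $\nu$, $d\Psi=-\kappa^{-1}1\{T\in\kappa I\}(u'd\beta+\bar g\,d\alpha)$. So, by (7),
$$\nabla^2_{\beta,\alpha}F=\kappa^{-1}E[(u,\bar g)(u,\bar g)'1\{T\in\kappa I\}]\succeq c\,\mathrm{Id}.$$
Similarly, $\partial_\nu^2F=-\gamma\alpha\nu^{-3}E[\Psi^21\{T\notin\kappa I\}]\le-c$. The map $(\nabla_{\beta,\alpha}F,-\partial_\nu F)$ is thus strongly monotone on $\mathcal H$. In the coordinates $(\beta,\alpha,\nu)$, it follows that $\|\tilde\eta-\eta_n\|\le C\sqrt{\ell/n}$ w.h.p.

**Step 3: The risk.** Put $\varepsilon_n=\sqrt{p\ell}/n$. The score $\psi_i$ has the sign of $r_i$ when $r_i\neq0$, so
$$\rho(r_i+\tilde\kappa\psi_i)=\rho(r_i)+\tilde\kappa\rho(\psi_i).$$
Also, $R(\hat\theta)=E[\rho(T)-\rho(e)]$ at $\tilde\eta$, and $|\rho(T)-\rho(e)|\le C\sqrt\gamma(\|u\|+|G|)$. Lemma 4 gives w.h.p.
$$R(\hat\theta)-R_n(\hat\theta)=\frac{\tilde\kappa}n\sum_i\rho(\psi_i)+O(\varepsilon_n),\qquad\frac1n\sum_i\rho(\psi_i)=E\rho(\Psi)+O(\sqrt{\ell/n}).$$

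On $\mathcal H$, the function $E\rho(\Psi)$ has gradient $O(1)$, and $\kappa$ has gradient $O(\sqrt\gamma)$. The function $E[\rho(T)-\rho(e)]$ also has gradient $O(\sqrt\gamma)$, because $\|\nabla R(\theta)\|\le L\|\theta\|$.

Let $\kappa_n$, $R_*$ and $b_*$ be the values of $\kappa$, $E[\rho(T)-\rho(e)]$ and $\kappa E\rho(\Psi)$ at $\eta_n$. By Step 2, w.h.p. and up to errors $O(\varepsilon_n)$,
$$\tilde\kappa=\kappa_n,\qquad R(\hat\theta)=R_*,\qquad R(\hat\theta)-R_n(\hat\theta)=\frac{\kappa_n}n\sum_i\rho(\psi_i)=b_*.\tag{8}$$

Now take $\ell=\log n$ and $D$ large. By the moment bound in Lemma 2, the exceptional event contributes $O(1/n)$ to expectations. Hence $|\mathrm{PR}-R_*|+|b_n-b_*|\le C\sqrt{p\log n}/n$. Since $b_*\asymp\gamma$, the theorem follows from (8). ∎

### A.4 Proofs of Theorem 2 and Corollary 1

**Step 1: Bias.** Orthogonality of the Legendre polynomials shows that $\int_0^1K_mP=P(0)$ for every polynomial $P$ of degree at most $m$. It also gives $\int K_m^2=\|K_m\|_\infty=(m+1)^2$.

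The density $f_T$ is the convolution of a density bounded by $L$ with $\mathcal N(0,\alpha^2)$. Therefore
$$\|f_T^{(j)}\|_\infty\le L\alpha^{-j}\|\phi^{(j)}\|_1\le L\alpha^{-j}\sqrt{j!}.$$
For $|w|\le C\alpha$ and any $t$, Taylor's formula yields
$$\Big|\int_0^1K_m(s)f_T(t+ws)\,ds-f_T(t)\Big|\le\frac{(m+1)LC^{m+1}}{\sqrt{(m+1)!}}\le\frac1n.\tag{9}$$
On $\mathcal H$, this applies with $w=\pm\kappa$ and $w=\pm h$.

**Step 2: The two sums.** Put $f_0=f_T(\kappa\tau)+f_T(\kappa\tau-\kappa)$, which is at least $c$.

Under $P_0$, a summand in the numerator of (2) has mean $\kappa(f_0+O(1/n))$, by (9). Its second moment is $O(m^2\gamma)$. A summand in the denominator has mean $h(f_0+O(1/n))$ and second moment $O(m^2h)$. Both summands are bounded by $2(m+1)^2$.

We have $nh\ge p/L$ and $m^2\ell=o(p)$. By Lemma 4, both sums therefore have relative error $O(m\sqrt{\ell/p})$ w.h.p. Thus $\hat\kappa/\tilde\kappa=1+O(m\sqrt{\ell/p})$, and Theorem 2 follows from (8) and Theorem 1.

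**Step 3: Corollary 1.** In the original coordinates, $\xi_n$ is a centered average of variables bounded by the sub-Gaussian $|X_i'\theta^*|$. Hence $|\xi_n|\le C\sqrt{\ell/n}$ w.h.p. Combine this with Theorems 1 and 2, and take a union bound over $\mathcal M$. ∎

### A.5 Proof of Theorem 3

We use Gordon's inequality in the following form (Thrampoulidis et al., 2015, Theorem 3). Let $\Omega,H,\tilde H$ be independent standard Gaussian arrays of sizes $n\times d$, $n$ and $d$. Let $w$ and $\lambda$ range over compact sets, and let $\varphi$ be continuous. Then
$$P\big(\min_w\max_\lambda\{\lambda'\Omega w+\varphi(w,\lambda)\}<t\big)\le2P\big(\min_w\max_\lambda\{\|w\|H'\lambda+\|\lambda\|\tilde H'w+\varphi(w,\lambda)\}\le t\big).\tag{10}$$

Take $\ell=\log n$, $N=C_0\ell^{1/3}p^{2/3}$ and $\Delta=C_1\sqrt\ell N/n$. We choose $C_0$ and then $C_1$ below. By (A4), $\sqrt{p\ell}=o(N)$ and $N\ell=o(p)$.

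**Step 1: Counting.** Let $v_j=(u_j,g_j,\psi_j)$, and define
$$V=\{j:0<|r_j|\le N/n\},\qquad\mathcal F=\{j:|r_j|>\Delta\},$$
$$B_0=\{j\in B:\operatorname{dist}(\psi_j,\partial I)\ge c_2N/p\},\qquad B_1=\{j\in B:\psi_j\in I_1,\ \|v_j\|\le K\}\subset B_0.$$
Fix $i$ and delete it from these four sets. Lemma 4, the bounds on $f_T$, and (7) give w.h.p.
$$c_1N\le|V|\le CN,\qquad|B_0|\ge p-\frac{c_1N}4,\qquad|\mathcal F|\ge\frac{\epsilon n}2,$$
$$\sum_{j\in B_1}v_jv_j'\succeq cp\,\mathrm{Id},\qquad\max_{j\le n}\|v_j\|\le C\sqrt\ell.$$
Here $c_2$ is small relative to $c_1$, and neither depends on $C_0$ or $C_1$. Fix such a $\mathcal P$. By Lemma 3(i) and a union bound over $i$, it suffices to argue w.h.p. under $Q$.

**Step 2: A local objective.** Put $\Lambda_j(t)=\rho(r_j-t)-\rho(r_j)+\psi_jt\ge0$. By (1), the increment of the leave-one-out objective from $\hat\theta$ to $\hat\theta+\delta$ is
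$$\psi_ix_i'\delta+\sum_{j\ne i}\Lambda_j(x_j'\delta).\tag{11}$$
Let $\Lambda(\delta)$ be (11) without the terms $j\in\mathcal F$. Write $\delta=(\delta_M,w)\in\mathbb R^{k+1}\times\mathbb R^d$.

If $\psi_j-\lambda_j\in I$, then $\Lambda_j(t)\ge\lambda_j(t-r_j)$. Let $\mathcal K$ be the compact set of $\lambda\in\mathbb R^n$ such that

- $\lambda_i=\psi_i$;
- $\psi_j-\lambda_j\in I$ for $j\in B_0\cup V$, and all remaining coordinates vanish;
- $\sum_j\lambda_jv_j=0$.

The last condition gives $\lambda'M=0$ and $\lambda'W=\lambda'\Omega$. Therefore
$$\Lambda(\delta)\ge\max_{\lambda\in\mathcal K}\Big\{\lambda'\Omega w-\sum_{j\in V}\lambda_jr_j\Big\}.\tag{12}$$

**Step 3: A dual certificate.** Given $H$, let $\lambda_j^0=H_j$ on $B_0$, $\lambda_j^0=H_j1\{H_jr_j>0\}$ on $V$, and $\lambda^0_j=0$ elsewhere. Then
$$E\|\lambda^0\|^2=|B_0|+|V|/2\ge p+c_1N/4.$$
Both $\|\lambda^0\|^2$ and $\|\tilde H\|^2$ fluctuate by $O(\sqrt{p\ell})=o(N)$. Hence w.h.p. $\|\lambda^0\|^2-\|\tilde H\|^2\ge c_1N/8$. Also w.h.p. $\sum_V|H_j|\le CN$.

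Put $\varsigma=c_3N/(p\sqrt\ell)$, with $c_3$ so small that w.h.p. $\varsigma\max_j|H_j|\le c_2N/p$. Note that $\varsigma^2N=c_3^2C_0^3$ and $\sqrt\ell=o(\varsigma N)$.

The vector $y=\varsigma\sum_j\lambda_j^0v_j+\psi_iv_i$ satisfies w.h.p.
$$\|y\|\le C(\varsigma\ell\sqrt p+\varsigma N\sqrt\ell+\sqrt\ell)\le C\varsigma N\sqrt\ell.$$
Define $\lambda_j^1=-v_j'(\sum_{l\in B_1}v_lv_l')^{-1}y$ on $B_1$, and $\lambda^1_j=0$ elsewhere. Then
$$\|\lambda^1\|^2\le C\|y\|^2/p=o(\varsigma^2N),\qquad\max_j|\lambda^1_j|\le C\|y\|/p=o(1).$$
Let $\lambda$ equal $\varsigma\lambda^0+\lambda^1$ off coordinate $i$, and let $\lambda_i=\psi_i$. The preceding bounds show that $\lambda\in\mathcal K$.

Use $\|\lambda\|\|\tilde H\|\le\|\lambda\|^2/(2\varsigma)+\varsigma\|\tilde H\|^2/2$ and complete the square in each coordinate. For large $C_0$, we obtain
$$H'\lambda-\|\lambda\|\|\tilde H\|\ge\frac\varsigma2\big(\|\lambda^0\|^2-\|\tilde H\|^2\big)-\frac{\|\lambda^1\|^2+1}{2\varsigma}-|H_i|\ge\frac{c_1\varsigma N}{32}.$$
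Moreover, $\sum_V\lambda_jr_j\le C\varsigma N^2/n$.

Apply (10) on the sphere $\|w\|=C_2N/n$, with $C_2$ large and $t=\varsigma N^2/n$. By (12), w.h.p. $\Lambda(\delta)>0$ whenever $\|w\|=C_2N/n$. Since $\Lambda$ is convex and $\Lambda(0)=0$, the inequality $\Lambda(\delta)\le0$ forces $\|w\|<C_2N/n$.

**Step 4: The remaining coordinates.** For $j\in B_1$ we have $\Lambda_j(t)\ge|t|/4$. So $\Lambda(\delta)\le0$ implies $\sum_{B_1}|x_j'\delta|\le4|x_i'\delta|$.

The Gram bound and $\|v_j\|\le K$ give $\sum_{B_1}|(u_j,g_j)'\delta_M|\ge cp\|\delta_M\|$. Also w.h.p. $\|W_{B\cup\{i\}}\|\le C\sqrt p$. Hence
$$cp\|\delta_M\|\le Cp\|w\|+C\sqrt\ell\,\|\delta_M\|.$$
Thus $\Lambda$ has a minimizer $\tilde\delta$ with $\|\tilde\delta\|\le CN/n$. We choose it measurably from the rows of $W$ outside $\mathcal F$.

**Step 5: The omitted terms.** Given those rows, each row $W_j$ with $j\in\mathcal F$ is Gaussian under $Q$. Its covariance is at most $\mathrm{Id}$, and its mean is
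$$-\psi_j\|\psi_{\mathcal F}\|^{-2}\sum_{l\notin\mathcal F}\psi_lW_l.$$
This mean has norm $O(1)$ w.h.p., because $\|\psi_{\mathcal F}\|^2\ge cn$ and the sum has norm $O(\sqrt{np})$. Consequently, for large $C_1$, w.h.p.
$$\max_{j\in\mathcal F}|x_j'\tilde\delta|\le C\sqrt\ell\,\|\tilde\delta\|\le\Delta.$$
All omitted terms $\Lambda_j(x_j'\tilde\delta)$ then vanish. Since they are nonnegative everywhere, $\tilde\delta$ minimizes (11). Thus $\tilde\delta=\hat\theta_{-i}-\hat\theta$, which proves both claims. ∎

### A.6 Proof of Proposition 1

This proof uses the original data. We may assume $t\le1/4$.

**Step 1: A perturbation that fixes the fit.** Choose an odd $C^1$ function $\varphi$ with $\varphi(v)=v$ for $|v|\le2\Delta$, $\varphi(v)=0$ for $|v|\ge4\Delta$, $|\varphi|\le4\Delta$ and $|\varphi'|\le C$. Let $r_j(s)$ solve $\dot r_j=\varphi(r_j)$ with $r_j(0)=r_j$, and put $Y_j(s)=X_j'\hat\theta+r_j(s)$. Signs and zeros are preserved, so $\hat\theta$ remains the fit.

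Let $\delta_i=\hat\theta_{-i}-\hat\theta$. Expression (11) is nonpositive at $\delta_i$, so $\psi_iX_i'\delta_i\le0$. Hence
$$\hat b_{\rm CV}=\frac1n\sum_i\rho(-X_i'\delta_i).$$

Suppose $\mathcal S(\Delta)$ holds and $0\le s\le1/2$. Residuals with $|r_j|\le\Delta$ are multiplied by $\exp(s)$. All others satisfy $|r_j(s)|>\exp(s)\Delta$.

On the observations $j\ne i$, the residuals of $\hat\theta+\exp(s)\delta_i$ for the new data therefore have the same signs and zeros as those of $\hat\theta_{-i}$ for the old data. The same dual vector certifies optimality. For each $s$, uniqueness gives, a.s. on $\mathcal S(\Delta)$,
$$\hat b_{\rm CV}(Y(s))=\exp(s)\,\hat b_{\rm CV}(Y).\tag{13}$$

**Step 2: The change of law.** Given the design, the response space splits, up to a null set, into cells indexed by $B$ and the signs outside $B$. Given the cell and $Y_B$, the other $Y_j$ are independent, each with density $f_j$ restricted to a half-line.

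The flow preserves the cell and $Y_B$. By the continuity equation, the total variation distance between the laws of $Y(s)$ and $Y$ is at most $sE|\mathcal D|$, where
$$\mathcal D=\sum_{j\notin B}\big\{\varphi'(r_j)+\varphi(r_j)(f_j'/f_j)(Y_j)\big\}.$$
The summands are conditionally independent. They are conditionally centered because $\varphi(0)=0$.

Given the other responses, the fit is constant on the set of $Y_j$ for which $r_j>0$, by (1) and uniqueness. The same holds for $r_j<0$. Hence $P(0<|r_j|\le4\Delta)\le8L\Delta$, and
$$E\mathcal D^2\le C(n\Delta+n\Delta^2)\le Cn\Delta.$$

**Step 3: Conclusion.** Let $\mathcal E=\{|\hat b_{\rm CV}/b-1|\le t\}$. By (13), on $\mathcal S(\Delta)$ the set of $s\in[0,1/2]$ with $Y(s)\in\mathcal E$ has measure at most $\log\frac{1+t}{1-t}\le3t$. Integrating over $s\in[0,s_0]$ gives
$$s_0\big(P(\mathcal E)-Cs_0\sqrt{n\Delta}\big)\le3t+s_0P(\mathcal S(\Delta)^c).$$
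Take $s_0=t^{1/2}(n\Delta)^{-1/4}\le1/2$. ∎

### A.7 Proofs of Theorem 4 and Corollary 2

**Step 1: Lower bound.** Apply Proposition 1 with $b=b_n$ and the value of $\Delta$ from Theorem 3. Its uniqueness hypothesis follows from Lemma 1, since $f>0$.

**Step 2: Upper bound.** We use the covariance argument of Kale et al. (2011). Let $s_n=(\log n)^{1/3}p^{2/3}/n$. Denote by $\theta^\circ_{-i}$ and $\theta^\circ_{-ij}$ the fits with one and two deletions, projected onto a centered ball of radius $C\sqrt\gamma$. By Lemma 2, the projections change nothing w.h.p. Put
$$\Xi_i=\rho(e_i-x_i'\theta^\circ_{-i})-\rho(e_i)-R(\theta^\circ_{-i}),$$
and let $\Xi_i^j$ be the same expression with $\theta^\circ_{-ij}$.

Both variables are centered given all observations other than $i$. Also, $\Xi_i^j$ does not involve observation $j$. Hence
$$E\Xi_1\Xi_2=E(\Xi_1-\Xi_1^2)(\Xi_2-\Xi_2^1)\le E\|\theta^\circ_{-1}-\theta^\circ_{-12}\|^2\le Cs_n^2,$$
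where the superscripts on $\Xi$ are indices. The last step uses Theorem 3 at sample size $n-1$, with $\epsilon/2$ in place of $\epsilon$.

Each $\Xi_i$ has variance at most $C\gamma$, so $\bar\Xi=n^{-1}\sum_i\Xi_i$ has second moment at most $Cs_n^2$. Since $R$ is 1-Lipschitz, Theorem 3 gives w.h.p.
$$\mathrm{CV}-\bar\Xi=\frac1n\sum_iR(\hat\theta_{-i})=R(\hat\theta)+O(s_n).$$
By Theorem 1, $\hat b_{\rm CV}-b_n=\bar\Xi+O(s_n)$ w.h.p. Chebyshev's inequality and $b_n\asymp\gamma$ complete the proof of Theorem 4.

**Step 3: Corollary 2.** The first statement follows by comparing Theorem 2, at $\ell=\log n$, with the lower bound of Theorem 4. For the others, return to the original coordinates. Theorem 1 gives
$$\mathrm{CV}-\mathrm{PR}=(\hat b_{\rm CV}-b_n)+\xi_n+O_p\big(\sqrt{p\log n}/n\big),$$
and the same holds with $R(\hat\theta)$ in place of PR. Insert $\xi_n=O_p(n^{-1/2})$ and the two bounds of Theorem 4. ∎
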